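# The exact transversal Pósa–Seymour theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $r\ge3$ and large $n$, we prove that any $(r-1)n$ graphs on the same $n$ vertices, each of minimum degree at least $(1-1/r)n$, contain a transversal $(r-1)$-th power of a Hamilton cycle. The bound is best possible. For large $n$, this answers a question of Gupta, Hamann, Müyesser, Parczyk and Sgueglia. Our main theorem is more general, and also gives the transversal Hajnal–Szemerédi conjecture of Cheng, Han, Wang and Wang for large $n$.

## 1. Introduction

Let $G_1,\dots,G_m$ be graphs on a common set $V$ of $n$ vertices. We call their indices *colours*. A copy of an $m$-edge graph $H$ is *transversal* if its edges can be given distinct colours so that the edge of colour $c$ belongs to $G_c$. We write $C_n^{r-1}$ for the graph on $\mathbb Z_n$ joining vertices at cyclic distance at most $r-1$.

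Komlós, Sárközy and Szemerédi [9] proved the Pósa–Seymour conjecture for large $n$: minimum degree $(1-1/r)n$ forces a copy of $C_n^{r-1}$ in a single graph. The best previous transversal results are the following.

- For $r=2$, Joos and Kim [8] proved that the exact bound $n/2$ forces a transversal Hamilton cycle, and likewise a transversal perfect matching. See [3, 4, 5] for directed and stability versions.
- For $r\ge3$, Gupta, Hamann, Müyesser, Parczyk and Sgueglia [7] proved that minimum degree $(1-1/r+o(1))n$ forces a transversal $C_n^{r-1}$. They asked whether $(1-1/r)n$ suffices; see also the survey [13].
- The same asymptotic bound was proved for $K_r$-factors by Cheng, Han, Wang and Wang [2] and by Montgomery, Müyesser and Pehova [11]. The exact bound was conjectured in [2]. The transversal bandwidth theorem [1] extends these asymptotic results.

To our knowledge, neither exact statement was known for any $r\ge3$. We prove both.

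**Theorem 1.** *For every $r\ge3$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be a spanning subgraph of $C_n^{r-1}$ in which every vertex lies in a triangle, and let $m=e(H)$. If $G_1,\dots,G_m$ are graphs on the same $n$ vertices, each of minimum degree at least $(1-1/r)n$, then they contain a transversal copy of $H$.*

In particular, $H$ may be $C_n^{r-1}$ or, when $r\mid n$, a $K_r$-factor. The second case is not a formal consequence of the first, because every colour must be used.

The bound is sharp in both cases. These two graphs have independence number $\lfloor n/r\rfloor$. So neither embeds in the graph obtained from $K_n$ by deleting the edges inside a set of $\lfloor n/r\rfloor+1$ vertices, and that graph has minimum degree $\lceil(1-1/r)n\rceil-1$.

**Method.** We follow the strategy of Cheng and Staden [4] for Hamilton cycles. Stability is treated as a property of the whole collection. In a stable collection, leftover colours are absorbed by recolouring randomly prepared edges. In an unstable collection, almost all graphs share an extremal partition, and a few atypical edges correct its sizes and parity.

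We also use the graph of popular edges and block-by-block colouring from [11, 7], and vertex absorption from [12]. Splitting off sparse sets follows [9]. Our Lemma 4 is a version of the non-extremal case of [9], which we prove in the form we need.

## 2. Conventions and tools

Constants in a hierarchy are chosen from right to left, and $n$ is sufficiently large in terms of all of them. A set is *linear* if its size is at least a positive constant times $n$. Constants implicit in $O(\cdot)$ depend only on $r$ (on $t$ in Section 3).

**Every vertex counts as its own non-neighbour.** We write $e_G(W,W')$ for the number of ordered adjacent pairs in $W\times W'$, and $N(S)$ for the common neighbourhood of $S$.

We use Chernoff bounds, Farkas' lemma, and Szemerédi's regularity lemma with the usual embedding lemma [10]. We also use the following facts.

**(KSS)** [9] For $t\ge2$ and large $N$, every $N$-vertex graph of minimum degree at least $(1-1/t)N$ contains $C_N^{t-1}$.

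**(JK)** [8] Any $N\ge3$ graphs on the same $N$ vertices, each of minimum degree at least $N/2$, contain a transversal Hamilton cycle.

**(ES)** [6] Given $c>0$ and $j,h\in\mathbb N$, there is $c'>0$ such that the following holds for large $N$. Any family of $cN^j$ ordered $j$-tuples from an $N$-set contains at least $c'N^{jh}$ products $F_1\times\dots\times F_j$ of disjoint $h$-sets.

**(Hall)** A bipartite graph with two parts of size $N$ has a perfect matching if the minimum degrees of its two parts sum to at least $N$.

**(Av)** Suppose $v$ has at most $D$ non-neighbours in $U$ in each graph of a family. By averaging, there are at most $D/(1-\theta)$ vertices $u\in U$ for which $uv$ lies in less than a $\theta$-fraction of the family.

Two terms of a sequence are *$t$-close* if their positions differ by at most $t-1$. A *$t$-path* is a sequence of distinct vertices whose $t$-close pairs are edges.

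Let $\mathbf a,\mathbf b$ be $(t-1)$-tuples of vertices. A sequence $P$ of at least $t-1$ further distinct vertices *links* $\mathbf a$ to $\mathbf b$ if every $t$-close pair of $\mathbf aP\mathbf b$ with a term in $P$ is an edge. The tuples need not be cliques. To link two longer sequences means to link the last $t-1$ terms of the first to the first $t-1$ terms of the second.

## 3. Linking in robust sets

In this section $t\ge2$ is fixed and $G$ has at most $n$ vertices. A linear set $U\subseteq V(G)$, of size $N$, is *$(\alpha,\sigma)$-robust* if:

- **(R1)** every vertex of $G$ has at most $(1/t+\sigma)N$ non-neighbours in $U$;
- **(R2)** $e_G(W,W')\ge\alpha N^2$ whenever $W,W'\subseteq U$ have size at least $(1/t-\alpha)N$ and either $W=W'$, or $t=2$ and $W\cap W'=\emptyset$.

**Lemma 2.** *Let $\sigma\ll\alpha\ll1/t$ and let $U$ be $(\alpha,\sigma)$-robust.*

*(a) If $|U'\triangle U|\le\sigma|U|$, then $U'$ is $(\alpha/2,4\sigma)$-robust.*

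*(b) A uniformly random subset $R\subseteq U$ of a given linear size is $(\alpha/2,2\sigma)$-robust with probability $1-o(1)$.*

*Proof.* Part (a) is immediate from the definition. In (b), Chernoff's bound gives (R1).

For (R2), write $|R|=\gamma N$. The regularity lemma gives a partition of $U$ into boundedly many sets $U_i$, and numbers $d_{ij}\in[0,1]$, such that for all $W,W'\subseteq U$,
$$e_G(W,W')=\sum_{i,j}d_{ij}|W\cap U_i||W'\cap U_j|\pm\alpha\gamma^2N^2/10.$$
With high probability, $|R\cap U_i|=\gamma|U_i|+o(N)$ for all $i$.

Take $W,W'\subseteq R$ as in (R2) with parameter $\alpha/2$. Choose $Z,Z'\subseteq U$, correspondingly equal or disjoint, whose intersections with each $U_i$ are $1/\gamma$ times as large, up to $o(N)$. Then (R2) for $U$ applies to $Z,Z'$, and
$$e_G(W,W')\ge\gamma^2e_G(Z,Z')-\alpha\gamma^2N^2/4\ge\alpha|R|^2/2.\qquad\square$$

**Lemma 3.** *Let $\sigma\ll\alpha\ll1/t$. Let $F$ be a graph on $L$ vertices, each with at most $(1/t+\sigma)L$ non-neighbours. Suppose every set of at least $(1/t-\alpha)L$ vertices spans an edge. If $t=2$, suppose also that $F$ is connected.*

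*(a) Form a digraph on the ordered $(t-1)$-cliques, with an arc $(x_1,\dots,x_{t-1})\to(x_2,\dots,x_t)$ for every ordered $t$-clique $(x_1,\dots,x_t)$. This digraph is strongly connected and aperiodic.*

*(b) The $t$-cliques $K$ can be given weights $x_K\ge0$ such that $\sum_{K\ni v}x_K=1$ for every vertex $v$.*

*Proof.* Any $t-1$ or fewer vertices have at least $(1/t-t\sigma)L$ common neighbours, and these span an edge. Thus every clique on at most $t-1$ vertices lies in a $(t+1)$-clique.

(a) Inside a $(t+1)$-clique, a walk may follow an ordered $t$-tuple by the tuple obtained by replacing one entry with the omitted vertex. These transpositions generate the symmetric group on the clique. Hence all orderings of a $(t-1)$-clique are mutually reachable. A $(t+1)$-clique also gives closed walks of lengths $t$ and $t+1$.

It therefore suffices to show that all unordered $(t-1)$-cliques are equivalent under the equivalence relation $\sim$ generated by lying in a common $t$-clique. For $t=2$ this is connectivity. Let $t\ge3$, and write $S+x$ for $S\cup\{x\}$.

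First let $S$ be a $(t-2)$-clique and let $x,y\in N(S)$. We claim that $S+x\sim S+y$. This is clear if $x,y$ lie in the same component of $F[N(S)]$, so suppose they do not. Write $S=S'+s$. Choose an edge $uv$ in $N(S'+x+y)$ and a vertex $x'\in N(S+x)$.

Both $x$ and $x'$ are non-adjacent to all of $N(S+y)$, a set of more than $t\sigma L$ vertices. So the non-neighbourhoods of the vertices of $S'+x+x'+u$ cover fewer than $L$ vertices, and these vertices have a common neighbour $z$. Now $s,x',z,u$ is a walk in $N(S'+x)$, so
$$S+x\sim S'+x+u\sim S'+u+v.$$
By symmetry $S+y\sim S'+u+v$, which proves the claim.

For general $(t-1)$-cliques $K,K'$, use downward induction on $|T|$, where $T=K\cap K'$. We may assume $|T|\le t-3$. Choose $x\in K\setminus T$, $y\in K'\setminus T$ and $z\in N(T+x+y)$. Extend $T+x+z$ and $T+y+z$ to $(t-1)$-cliques $K_1$ and $K_2$. By induction, $K\sim K_1\sim K_2\sim K'$.

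(b) Let $f:V(F)\to\mathbb R$ have nonnegative sum on every $t$-clique. By Farkas' lemma, it suffices to show that $\sum_vf(v)\ge0$. Label the vertices $0,1/L,\dots,(L-1)/L$ in nondecreasing order of $f$, and put $D=1/t+\sigma$.

Build a $t$-clique $Q_0$ greedily, always taking the least common neighbour of the previous vertices. A vertex chosen greedily in place $i$ has label at most $(i-1)D$.

For $1\le j<t$, build $Q_j$ in the same way, except that places $j$ and $j+1$ are filled by an edge with both labels below $j/t-\alpha/2$. This is possible because the first $j-1$ vertices have at least $(1/t-\alpha)L$ common neighbours with such labels.

Choose each $Q_j$ with $j\ge1$ with probability $\alpha/2$, and otherwise choose $Q_0$. Let $Z$ be a uniformly random vertex of the chosen clique. We claim that $\Pr(Z\le x)\ge x$ for all $x\in[0,1]$.

Let $j\le t$ be maximal with $(j-1)D\le x$. Each $Q_i$ with $i\ne j$ has at least $j$ labels at most $x$. This settles the case $j=t$. If $j<t$, there are two cases.

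- If $x<j/t-\alpha/2$, then $Q_j$ has at least $j-1$ such labels. Hence $\Pr(Z\le x)\ge j/t-\alpha/(2t)\ge x$.
- Otherwise $Q_j$ has at least $j+1$ such labels. Hence $\Pr(Z\le x)\ge j/t+\alpha/(2t)\ge jD>x$.

Thus $\Pr(Z\le i/L)\ge(i+1)/L$ for every label $i/L$. That is, $Z$ is stochastically at most a uniformly random vertex. So $0\le\mathbb Ef(Z)\le\frac1L\sum_vf(v)$. $\square$

**Lemma 4.** *Let $\sigma,1/\ell\ll\alpha\ll1/t$. Let $U$ be $(\alpha,\sigma)$-robust, of size $N$, and let $\mathbf a,\mathbf b$ be $(t-1)$-tuples outside $U$. If $\ell\le k\le\sigma N$ or $k=N$, then some sequence of $k$ vertices of $U$ links $\mathbf a$ to $\mathbf b$.*

*Proof.* Choose $\sigma_0$ with $\sigma,1/\ell\ll\sigma_0\ll\alpha$. Call a set *good* if it is $(\alpha/8,\sigma_0)$-robust.

Apply the degree form of the regularity lemma to a good set $U'$, with regularity parameter $\xi$ and density threshold $d$, where $\xi\ll d\ll\sigma_0$. By (R1) and (R2), the reduced graph $F$, on $L$ clusters, satisfies Lemma 3 with parameters $\alpha/16$ and $2\sigma_0$. For connectivity when $t=2$, note that each component has at least $(1/2-2\sigma_0)L$ clusters, so two components would contradict (R2).

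*Step 1: any two $(t-1)$-tuples outside a good set $U'$ can be linked by $\ell$ of its vertices.*

For $j<t$, let $W_j=N(\{a_j,\dots,a_{t-1}\})\cap U'$. Then $|W_j|\ge(j/t-t\sigma_0)|U'|$. So at least $(j/t-(t+2)\sigma_0)L$ clusters have at least a $\sigma_0$-fraction of their vertices in $W_j$. Greedily choose an ordered $(t-1)$-clique of $F$ whose $j$-th cluster is of this kind for every $j$. Do the same, in reverse, for $\mathbf b$.

Here $L$ is bounded independently of $\ell$. By Lemma 3(a), there is a sequence of exactly $\ell$ clusters that starts and ends with these cliques and whose $t$-close terms are adjacent. The embedding lemma gives the link, with its first and last $t-1$ vertices in the required subsets.

For $\ell\le k\le\sigma N$, extend $\mathbf a$ greedily by $k-\ell$ vertices and apply Step 1 to the rest of $U$. It remains to treat $k=N$.

*Step 2: for any constants $\kappa>0$ and $h\in\mathbb N$, all but $\kappa|U'|$ vertices of a good set $U'$ can be covered by disjoint $t$-paths on $th$ vertices each.*

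Take $\xi\ll\kappa,1/h$. Let $M$ be the cluster size and let $x_K$ be the weights from Lemma 3(b). From the clusters of each clique $K$, greedily remove $\lfloor(1-\kappa/2)x_KM/h\rfloor$ complete $t$-partite graphs with parts of size $h$. The embedding lemma allows this because every cluster retains at least $\kappa M/2$ vertices. Each removed graph has a spanning $t$-path, and at most $\kappa|U'|$ vertices remain.

*Step 3: absorption.*

An *absorber* for $v$ is a $t$-path on $2t$ vertices in $N(v)\cap U$. The vertex $v$ can be inserted in its middle. Choosing $t-2$ vertices greedily and then an edge by (R2) gives at least $(N/2t)^{t-2}\alpha N^2$ ordered $t$-cliques in $N(v)\cap U$. By (ES), each $v$ has at least $cN^{2t}$ absorbers, where $c=c(\alpha,t)>0$.

Let $1/h\ll\nu\ll c,\sigma,1/\ell$. Select each $t$-path on $2t$ vertices of $U$ independently with probability $\nu N^{1-2t}/2$. With positive probability, at most $\nu N$ paths are selected, each $v$ has at least $c\nu N/3$ selected absorbers, and only $O(\nu^2N)$ selected pairs intersect. Delete the intersecting paths. Each $v$ retains at least $\nu^2N$ absorbers.

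Starting from $\mathbf a$, link the retained paths in succession using Step 1. From the unused vertices set aside a random set $R$ of size $\lfloor\nu^2N/2\rfloor$. By Step 2, cover all but $\nu^2N/2$ of the other unused vertices by $t$-paths on $th$ vertices. Append these paths, and finally $\mathbf b$, using links of length $\ell$ from $R$.

These last links use at most $\ell(N/h+1)\le\sigma|R|$ vertices. So by Lemma 2, all sets to which we applied Steps 1 and 2 are good. At most $\nu^2N$ vertices remain, and we insert them into distinct absorbers. $\square$

**Lemma 5.** *Let $\varepsilon\ll\gamma\ll\sigma\ll\alpha\ll1/t$, and let $U,N,\mathbf a,\mathbf b$ be as in Lemma 4. Let $(G_c)_{c\in C}$ be at most $n^2$ graphs, in each of which every vertex of $U$ has at most $(1/t+\varepsilon)N$ non-neighbours in $U$. Let $H'$ be a graph on $[N]$ whose edges are $t$-close pairs, with $e(H')\le|C|$. Then $U$ has an ordering $P=x_1\dots x_N$ such that:*

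- *all but at most $\gamma N$ edges $ij$ of $H'$ receive distinct colours $c\in C$ with $x_ix_j\in G_c$;*
- *every other edge $ij$ of $H'$ has $x_ix_j\in G$;*
- *every $t$-close pair of $\mathbf aP\mathbf b$ with exactly one term in $P$ belongs to $G$.*

*Proof.* Choose $\zeta\ll\varepsilon\ll1/\ell\ll\alpha$. Randomly partition $U$ into a set $R$ of size $\lfloor\gamma N/(8t)\rfloor$ and blocks $U_1,\dots,U_p$ of sizes between $\zeta N$ and $2\zeta N$. With high probability:

- every set $T_j=R\cup U_j\cup\dots\cup U_p$, including $T_{p+1}=R$, is $(\alpha/2,2\sigma)$-robust;
- in every colour, each vertex of $U$ has at most $(1/t+2\varepsilon)|U_j|$ non-neighbours in each $U_j$.

We build $P$ from left to right, starting from $\mathbf a$. At stage $j$, let $C_j$ be the set of unused colours. Stop if $j=p+1$ or $|C_j|<\gamma N/2$.

Otherwise let $J$ be the graph of pairs in $U_j$ that lie in at least $\varepsilon|C_j|$ of the unused colours. By (Av), each vertex of $J$ has at most $(1/t+4\varepsilon)|U_j|$ non-neighbours. Add $\lceil4t\varepsilon|U_j|\rceil$ universal vertices, apply (KSS), and delete the added vertices. Discard those resulting $t$-paths that have fewer than $t$ vertices. We are left with $O(\varepsilon|U_j|)$ disjoint $t$-paths in $J$, covering all but $O(\varepsilon|U_j|)$ vertices of $U_j$.

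Append these paths one at a time, preceding each by a link in $G$ consisting of $\ell$ unused vertices of $R$. Their positions are now fixed. Greedily colour the edges of $H'$ that fall inside these paths. This is possible because there are at most $2t\zeta N<\varepsilon|C_j|$ such edges.

Altogether $O(\ell\varepsilon N)\le\sigma|R|$ vertices are discarded or used in links. So Lemmas 2(a) and 4 supply all the links. When we stop at stage $j$, the set of unplaced vertices differs from $T_j$ in at most $\sigma|R|$ vertices. By the same lemmas, we can use all of them in a final link to $\mathbf b$.

Every uncoloured edge of $H'$ has an end in a link, and so is mapped to $G$. The same holds for the pairs in the third assertion. If we stopped because $|C_j|<\gamma N/2$, then at most $|C_j|$ edges are uncoloured, since $e(H')\le|C|$. Otherwise the links contain $|R|+O(\varepsilon N)\le\gamma N/(2t)$ vertices, so they meet at most $\gamma N$ edges. $\square$

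## 4. The dichotomy

We now begin the proof of Theorem 1. Put $q=\lfloor n/r\rfloor$. Every vertex has at most $q$ non-neighbours in every $G_c$, and $n\le m\le(r-1)n$. We regard the vertices of $H$ as *positions* in $\mathbb Z_n$, to be filled by the vertices of $V$.

Let $w(xy)$ be the fraction of colours containing $xy$, with $w(xx)=0$. Put $w(W,W')=\sum_{x\in W,\,y\in W'}w(xy)$. For every $x$,
$$\sum_{y\in V}(1-w(xy))\le q.\tag{1}$$

Choose $\varepsilon_0\ll\varepsilon_1\ll\dots\ll\varepsilon_{r+1}\ll1/r$. Let $s\in\{0,\dots,r\}$ be maximal such that there are disjoint $q$-sets $A_1,\dots,A_s$ with $w(A_i,A_i)\le\varepsilon_sn^2$ for all $i$. Put $t=r-s$ and $B=V\setminus\bigcup_iA_i$.

Call the collection *split* if $t=2$ and $B$ contains disjoint $q$-sets $X,Y$ with $w(X,Y)\le\varepsilon_{s+1}n^2$. Set
$$(\varepsilon,\alpha)=\begin{cases}(\varepsilon_{s+1},\ \varepsilon_{s+2}/10)&\text{if the collection is split,}\\(\varepsilon_s,\ \varepsilon_{s+1}/10)&\text{otherwise.}\end{cases}$$
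Choose further constants with
$$\varepsilon\ll\eta\ll\gamma\ll\mu\ll\lambda\ll\theta\ll\sigma,1/\ell\ll\alpha\ll1/r.$$
Define the graphs
$$G=\{xy:w(xy)\ge\theta\},\qquad\Gamma=\{xy:w(xy)\ge1-\eta\}\subseteq G.$$
Unless stated otherwise, adjacency now refers to $G$. By (Av),
$$\text{every vertex has at most }q+\theta n\text{ non-neighbours.}\tag{2}$$

Suppose $t\ge1$ and the collection is not split. By maximality of $s$, every $q$-set $W\subseteq B$ has $w(W,W)>10\alpha n^2$. Deleting $\alpha n$ vertices loses weight at most $2\alpha n^2$, and the pairs outside $G$ have total weight at most $\theta n^2$. Hence
$$e_G(W,W)\ge\alpha n^2\quad\text{for all }W\subseteq B\text{ with }|W|\ge q-\alpha n.\tag{3}$$
When $t=2$, the same argument applies to two disjoint sets, since the collection is not split. Together with (2), this gives:
$$\text{if }t\ge2\text{ and the collection is not split, then }B\text{ is }(\alpha,\sigma)\text{-robust in }G.\tag{4}$$

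## 5. The stable case: $s=0$

Here $t=r$ and $B=V$. Choose a random set $R$ of size $\lfloor\lambda n\rfloor$. With high probability, each $U\in\{R,V\setminus R\}$ is $(\alpha/2,2\sigma)$-robust, and every vertex has at most $(1/r+\varepsilon)|U|$ non-neighbours in $U$ in every colour. Fix such a set $R$.

**Preparing edges for recolouring.** Let $p=\lfloor\mu n\rfloor$. For $i=1,\dots,p$, choose a uniformly random unused colour $d_i$. Then choose a uniformly random edge $f_i$ of $G_{d_i}[R]$ disjoint from the earlier edges.

Fix an edge $e\in G$ and a colour $c$, and condition on the earlier choices. The probability that $e\in G_{d_i}$ is at least $\theta/2$. Whatever $d_i$ is, the graph $(G_c\cap G_{d_i})[R]$ has minimum degree at least $(1/3-2\varepsilon)|R|$, because $r\ge3$. At least $|R|^2/8$ of its edges avoid the earlier edges, so $f_i\in G_c$ with probability at least $1/4$. By Chernoff's bound and a union bound, we can fix the choices so that, for all $e\in G$ and all colours $c$,
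$$|\{i:e\in G_{d_i},\ f_i\in G_c\}|\ge\theta p/16.\tag{5}$$

**Placing $R$.** Every position lies on an edge of $H$. For each $i\le p$, choose an interval $I_i$ of $r$ positions containing both ends of an $H$-edge at position $2i\ell$. Consecutive intervals are separated by between $\ell$ and $2\ell$ positions.

Place $f_i$ on the chosen edge in $I_i$. Fill the rest of each $I_i$ greedily from $R$, taking each new vertex adjacent to those already in $I_i$. Fill the gaps between consecutive intervals with links from $R$. This uses $O(\ell\mu n)\le\sigma|R|$ vertices, so Lemmas 2(a) and 4 apply throughout.

Use all remaining vertices of $R$ to link $I_p$ to an arbitrary tuple outside $R$, and then forget that tuple. Now $R$ occupies an interval of positions, in which every $r$-close pair other than the $f_i$ belongs to $G$. Give each $f_i$ the colour $d_i$. Colour the other $H$-edges in this interval greedily with distinct unused colours, which is possible since $r|R|<\theta m$.

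**Finishing.** Apply Lemma 5 to $V\setminus R$, the unused colours, and the subgraph of $H$ on the remaining positions. Take $\mathbf a$ and $\mathbf b$ to be the last and first $r-1$ vertices of the interval occupied by $R$.

We obtain a copy of $H$ with at most $\gamma n+r^2$ uncoloured edges, all in $G$. Pair them arbitrarily with the equally many unused colours. Since $\gamma n+r^2<\theta p/16$, property (5) gives a different index $i$ for each pair $(e,c)$. Give $e$ the colour $d_i$, and recolour $f_i$ with $c$. The copy is now transversal.

## 6. The extremal case: $s\ge1$

Most of our cyclic ordering will repeat the pattern $A_1,\dots,A_s,B,\dots,B$, with $t$ copies of $B$. Short sequences called gadgets will cover the atypical vertices and correct the sizes of the parts.

### 6.1 Cleaning the partition

Call a pair *expected* if its ends lie in different sets among $A_1,\dots,A_s,B$. In the split case, pairs inside $X$ or inside $Y$ are also expected. By (1),
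$$\sum_{x\in A_i}\sum_{y\notin A_i}(1-w(xy))\le w(A_i,A_i)\le\varepsilon n^2.$$
In the split case we likewise have $\sum_{x\in X}\sum_{y\notin Y}(1-w(xy))\le\varepsilon n^2$, and the same with $X,Y$ exchanged. So only $O(\varepsilon n^2/\eta)$ expected pairs lie outside $\Gamma$. Also, only $O(\varepsilon n^2/\theta)$ edges of $G$ lie inside the sets $A_i$.

We can therefore declare at most $\eta n$ vertices *atypical* so that the remaining, *typical*, vertices satisfy:

**(P1)** Each lies in at most $\eta n$ expected pairs outside $\Gamma$. If it lies in $A_i$, it has at most $\eta n$ neighbours there.

We include among the atypical vertices all of $B$ if $t=0$, and all of $B\setminus(X\cup Y)$ in the split case. Write $A_i^0,B^0,X^0,Y^0$ for the sets of typical vertices in $A_i,B,X,Y$.

Now reassign the atypical vertices. If $v$ has at most $\alpha n$ neighbours in some $A_i^0$, put it in one such $A_i$. Otherwise put it in $B$. In the split case, also put each such vertex of $B$ in $X$ or $Y$, according to whether it has more neighbours in $X^0$ or in $Y^0$.

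We keep the names $A_i,B,X,Y$ for the new sets. Statements (3), (4) and (P1) still refer to the original sets, and typical vertices have not moved. By (2) and (P1):

**(P2)** Every $v\in A_i$ has at most $2\alpha n$ neighbours in $A_i$, and hence at most $3\alpha n$ non-neighbours outside $A_i$.

**(P3)** Every $v\in B$ has at least $\alpha n$ neighbours in each $A_i^0$. In the split case, every $v\in X$ has at least $q/3$ neighbours in $X^0$, and likewise for $Y$.

Put $g_i=|A_i|-q$ and $g_B=|B|-tq$. These numbers are $O(\eta n)$ in absolute value, and
$$g_1+\dots+g_s+g_B=n-rq\ge0.\tag{6}$$

### 6.2 Special edges

This is where the exact degree bound is needed.

For each $i$ with $g_i>0$, we greedily choose a matching $M_i$ of $4g_i$ coloured edges inside $A_i$, with all colours distinct across all the matchings. Suppose the process gets stuck, and let $Z$ be the vertex set of the current matching in $A_i$. In every colour, each vertex of $A_i$ has at least $g_i$ neighbours in $A_i$. For a vertex outside $Z$ and an unused colour, all these neighbours lie in $Z$. At least half the colours are unused, so
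$$qg_i/4\le w(A_i\setminus Z,Z)\le8g_i\cdot3\alpha n,$$
where the upper bound follows from (P2). This is a contradiction.

Suppose next that the collection is split and every $g_i\le0$. Then $|B|\ge2q$ by (6), so every $G_c[B]$ has minimum degree at least $|B|/2$. By (JK), $B$ has a Hamilton cycle with distinct colours. This cycle contains two disjoint edges between $X$ and $Y$, which we call *crossing edges*.

We adjust each crossing edge $uv$, where $u\in X$ and $v\in Y$. If $u$ has at least $\alpha n$ neighbours in $Y^0$, replace $v$ by one that avoids the other crossing edge. The new edge lies in $G$ and is left uncoloured. Failing that, do the symmetric replacement if $v$ has at least $\alpha n$ neighbours in $X^0$. If neither applies, then by (2) both $u$ and $v$ have at most $2\alpha n$ non-neighbours outside $B$. Using (P1) and (P3) when a replacement was made, we obtain in every case:
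$$\text{the ends of each crossing edge have at least }\alpha n/2\text{ common neighbours in each }A_i^0.\tag{7}$$

We call the coloured edges chosen in this subsection *special*.

### 6.3 Frames

A *frame* consists of disjoint sets $F_1,\dots,F_r$ of ten typical vertices each, pairwise completely joined in $G$, with $F_i\subseteq A_i$ for $i\le s$ and $F_j\subseteq B$ for $j>s$. In the split case we require that $F_{r-1}\cup F_r$ lies in $X$ or in $Y$. This is the *side* of the frame.

**Claim.** *Given a set $Z$ of $O(\eta n)$ vertices, there is a frame avoiding $Z$ with any one of the following properties.*

*(a) Up to four prescribed vertices of one $A_i$ are adjacent to all of $F_j$ for every $j\ne i$.*

*(b) When $t\ge1$, a prescribed $v\in B$ is adjacent to all of $F_j$ for every $j\ne r$.*

*(c) Some $z\in B$ is adjacent to the whole frame. If $t=0$, then $z$ can be prescribed. If $t\ge1$, then $z\in B^0\setminus Z$.*

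*Proof.* We first choose the classes in $B$. In the split case, greedily choose a clique on 21 vertices in $X^0\setminus Z$ or $Y^0\setminus Z$, inside the required neighbourhoods, using (P1)–(P3). It supplies both classes and, in (c), the vertex $z$.

Suppose the collection is not split and $t\ge1$. Let $B^*=B^0\setminus Z$. In (a), also remove from $B^*$ the at most $12\alpha n$ non-neighbours of the prescribed vertices. By (2), any $t-1$ vertices have at least $q-14\alpha n$ common neighbours in $B^*$. So $B^*$ contains $\Omega(n^t)$ ordered $t$-cliques. This remains true if their first $t-1$ vertices must be adjacent to $v$, as in (b).

In (c), any $t-1$ vertices have at least $q-\alpha n$ common neighbours in $B^*$. So (3) gives $\Omega(n^{t+1})$ ordered $(t+1)$-cliques. In each case (ES) gives the classes in $B$, and in (c) it also gives $z$.

Finally choose $F_1,\dots,F_s$ greedily. By (P2) and (P3), the prescribed vertices leave at least $\alpha n$ candidates in each $A_i^0$. The set $Z$ and the typical vertices already chosen exclude only $O(\eta n)$ of them. $\square$

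### 6.4 Gadgets

A *round* is a block of $r$ consecutive positions, called its *slots* $1,\dots,r$. Slot $i\le s$ is an *$A_i$-slot*, or simply an *$A$-slot*. The others are *$B$-slots*. A round is *standard* if each slot holds a typical vertex of the corresponding part. We use the following observation.

> **(O)** In a succession of rounds, fix $j$ of the $r$ slots and read their entries in order. Two entries are $j$-close in this subsequence exactly when they are $r$-close in the whole sequence.

A *gadget* is a sequence of distinct vertices that begins with two standard rounds, ends with a standard round, and whose $r$-close pairs are all special or in $G$. Our gadgets have $hr$ or $hr+1$ terms for some bounded $h$. The *excess* of such a gadget is the vector of its intersection sizes with $A_1,\dots,A_s,B$, minus $h(1,\dots,1,t)$. We write $\mathbf e_Q$ for the unit vector of a part $Q$.

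Below, each occurrence of $f_j$ denotes a new vertex of $F_j$ in a suitable frame, and $W$ denotes a round $f_1\dots f_r$. Unspecified slots $j$ are filled by $f_j$. **Each listed sequence is to be preceded by one more standard round, taken from the same sets as its first round.**

**Covering a vertex $v$ (excess $0$).** Take $WWW$. In the middle round put $v$ in slot $i$ if $v\in A_i$, or in slot $r$ if $v\in B$ and $t\ge1$. Use Claim (a) or (b).

**Insertion from $B$ (excess $\mathbf e_B$).** Take $WzW$, with $z$ from Claim (c).

**Transfer from $B$ to $A_j$ (excess $\mathbf e_B-\mathbf e_{A_j}$).** Take $WWW$ and put such a vertex $z$ in slot $j$ of the middle round.

**Insertion from $A_i$ (excess $\mathbf e_{A_i}$).** Take $WWW$ and replace the middle $f_i$ by the two ends of an edge of $M_i$. Use Claim (a).

**Transfer from $A_i$ to another part $Q$ that has a slot $j$ (excess $\mathbf e_{A_i}-\mathbf e_Q$).** Take $uu',vv'\in M_i$ and use Claim (a). If $i<j$, fill slots $i,j$ of five rounds by
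$$(f_i\,f_j)\ (u\,u')\ (f_j\,v)\ (v'\,f_j)\ (f_i\,f_j).$$
If $j<i$, reverse this list of ten entries. By (O), only consecutive entries need to be joined, and they are.

**Bridge from $X$ to $Y$ (split case, excess $0$).** Here $x$ and $y$ denote new vertices of ten-vertex cliques $F_X\subseteq X^0$ and $F_Y\subseteq Y^0$. These replace $F_{r-1}$ and $F_r$. Both are completely joined to $F_1,\dots,F_s$, but they need not be joined to each other.

If some $g_i>0$, take $uu'\in M_i$. Choose the sets so that $u$ and $u'$ are adjacent to all of them except $F_i$. Fill slots $i,r-1,r$ by
$$(f_i\,x\,x)(u\,u'\,y)(y\,y\,y)(f_i\,y\,y)\quad\text{or}\quad(f_i\,x\,x)(x\,u\,u')(y\,y\,y)(f_i\,y\,y).$$
In either list, no $x$ is $3$-close to a $y$, and the only $3$-close pair inside $A_i$ is $uu'$.

If all $g_i\le0$, take a crossing edge $uv$. Choose $F_X\subseteq N(u)$, $F_Y\subseteq N(v)$ and $F_1,\dots,F_s\subseteq N(u)\cap N(v)$. Fill slots $r-1,r$ by
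$$(x\,x)(x\,u)(v\,y)(y\,y)\quad\text{or}\quad(x\,x)(u\,v)(y\,y).$$

In both situations the sets are found greedily as in the Claim, using (P1)–(P3) and (7). By (O), the results are gadgets. Bridges from $Y$ to $X$ are defined symmetrically. The two versions of a bridge contain the same atypical vertices, and their numbers of vertices in $X$ have opposite parities.

### 6.5 The layout

Regard the positive numbers among $g_1,\dots,g_s,g_B$ as units of surplus, and the negative ones as units of deficit. By (6), we can pair each unit of deficit with a different unit of surplus. Build the following gadgets:

1. a transfer for each such pair, and an insertion for each remaining unit of surplus;
2. in the split case, one bridge in each direction;
3. a covering gadget for each atypical vertex not yet in a gadget.

If this gives no gadget, take one consisting of three standard rounds from a frame.

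We use at most $2g_i+2\le4g_i$ edges of each $M_i$. If $t=0$, then $g_B=|B|$, and in item 1 we use each vertex of $B$ once as the vertex $z$. There are $O(\eta n)$ gadgets. We make them disjoint by putting the ends of all edges chosen in Section 6.2, and all previously chosen vertices, in the set $Z$ of the Claim.

The excesses sum to $(g_1,\dots,g_s,g_B)$. So for some $k_0=q-O(\eta n)$, exactly $k_0$ vertices of each $A_i$ and $tk_0$ vertices of $B$ lie outside the gadgets. All of them are typical. In the split case, choose the version of one bridge so that an even number of them lie in $X$. An even number then lie in $Y$ too.

Arrange the gadgets around $\mathbb Z_n$, with a total of $k_0$ empty rounds in the gaps between them, as follows.

- If the collection is not split, give every gap but one exactly $\ell$ rounds.
- If it is split, use the cyclic order: gadgets of side $X$, the bridge to $Y$, gadgets of side $Y$, the bridge to $X$. Each gap then has a side. Give the gaps of side $X$ half as many rounds in total as there are unplaced vertices of $X$, with exactly $\ell$ rounds in all but one of them. Do the same for $Y$.

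Finally, empty the $A$-slots in the first round of every gadget. For some $k=q-O(\eta n)$, each $A_i$ now has $k$ empty slots and $k$ unplaced vertices, all typical. The layout has two properties.

**(L1)** An empty $A_i$-slot is $r$-close only to slots with other indices, each of which is empty or holds a typical vertex of its own part.

**(L2)** An empty $B$-slot is $r$-close only to empty $A$-slots and to $B$-slots in its own gap or the two bordering rounds.

For (L1), recall that gadgets begin with two standard rounds and end with one. For (L2), note that a $B$-slot is not $r$-close to any $A$-slot of the preceding round.

### 6.6 Positioning $H$ and reserving colours

Let $S$ be the set of the $k$ empty $A_1$-slots. No two of them are $r$-close. Rotate $H$ by a uniformly random element of $\mathbb Z_n$.

Every vertex $x$ of $H$ lies in a triangle $xyz$. The events that $y$ and $z$ land in $S$ are disjoint, and each has probability $k/n$. We may therefore fix a rotation for which the set $T$ of positions with an $H$-neighbour in $S$ satisfies
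$$|T|\ge2k.\tag{8}$$
In particular, at least $2k$ edges of $H$ meet $S$.

A special edge keeps its colour if it was used in a gadget and lies on an edge of $H$. All other colours are now regarded as unused. Put each unused colour into a reserve $D$ independently with probability $1/r^2$. By Chernoff's bound we can fix $D$ so that
$$|D|\le n/r\le2k,\quad\text{and every edge of }G\text{ lies in at least }\theta n/(2r^2)\text{ colours of }D.\tag{9}$$

### 6.7 Filling the $B$-slots

By (L2) and (O), in each gap we need only consider the $t$-close pairs in the sequence of $B$-slots. This sequence runs between two $(t-1)$-tuples belonging to the bordering gadgets.

If $t=0$, there is nothing to do. If $t=1$, fill the slots arbitrarily.

In the split case, (P1) shows that every subset of $X^0$ of size at least $q/2$ is $(\alpha,\sigma)$-robust in $\Gamma[X^0]$. Use Lemma 4 in this graph to fill the short gaps of side $X$, and then the long one. Do the same for $Y$.

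In the remaining case, $t\ge2$ and (4) holds. Fill each short gap with a link in $G$ of length $t\ell$. Throughout, the set $U$ of unplaced vertices of $B$ differs from the original $B$ in $O(\ell\eta n)$ vertices, so Lemmas 2(a) and 4 apply.

For the long gap, apply Lemma 5 to the final set $U$. Let $H'$ be the subgraph of $H$ on the $B$-slots of this gap, and let $C$ be the set of unused colours outside $D$. In every colour, each vertex has at most $q\le(1/t+O(\ell\eta))|U|$ non-neighbours, and $\ell\eta\ll\gamma$. Also $e(H')\le|C|$, since $H'$ contains neither the special edges nor the at least $2k\ge|D|$ edges meeting $S$. So the lemma applies, and we keep the colours it assigns.

In every case, each uncoloured $H$-edge placed so far belongs to $G$. At most $\gamma n+O(\ell\eta n)\le2\gamma n$ of these edges lie outside $\Gamma$.

### 6.8 Filling the $A$-slots

We treat $A_s,A_{s-1},\dots,A_1$ in turn. An unplaced vertex of $A_i$ is *admissible* for an empty $A_i$-slot if it is $\Gamma$-adjacent to all vertices already placed in $r$-close positions.

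By (L1) and (P1), each slot has at most $2r\eta n$ inadmissible vertices. Each position is $r$-close to at most two empty $A_i$-slots, so each vertex is inadmissible for at most $2\eta n$ slots. For $i\ge2$, use (Hall) to fill all the slots admissibly.

For $i=1$, first place $\lfloor k/(10r)\rfloor$ vertices one at a time, each in a uniformly random empty slot for which it is admissible. Fix a colour $c$ and consider the vertex $v$ being placed. All positions of $T$ are already filled. By (8), at least $2k-q\ge0.9k$ of them hold $G_c$-neighbours of $v$. Each slot has at most $2r$ neighbours in $H$. So at least
$$\frac{0.9k}{2r}-\frac{k}{10r}-2\eta n\ge\frac{k}{4r}$$
available slots would put $v$ on an $H$-edge that belongs to $G_c$.

This event therefore has conditional probability at least $1/(4r)$ at every step. By Chernoff's bound and a union bound, we can make the choices so that
$$\text{every }G_c\text{ contains at least }k/(100r^2)\text{ of the }H\text{-edges meeting }S.\tag{10}$$
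Fill the remaining slots of $S$ admissibly using (Hall). All vertices are now placed, and every $H$-edge created in this subsection belongs to $\Gamma$.

### 6.9 Completing the colouring

At most $2\gamma n$ uncoloured edges lie outside $\Gamma$, and all of them lie in $G$. By (9), we can greedily give them distinct colours from $D$.

Let $E$ be the set of edges that are still uncoloured. Then $E\subseteq\Gamma$, it includes all edges meeting $S$, and exactly $|E|$ colours are unused. Each edge of $E$ belongs to all but at most $\eta m$ of these colours. By (10), each of these colours contains more than $\eta m$ edges of $E$. So (Hall) matches $E$ with the unused colours.

This gives a transversal copy of $H$ and completes the proof of Theorem 1. $\blacksquare$
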